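\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\let\la\lambda \let\La\Lambda \let\al\alpha \let\ga\gamma
\let\phi\varphi \let\eps\varepsilon
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title[Quantum Conformal Blocks on Elliptic Curves]
{Quantum Conformal Blocks on Elliptic Curves, the Verlinde Formula, and Restricted Interaction-round-a-face Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

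\begin{document}

\begin{abstract}
We deform the vanishing conditions that describe WZW conformal blocks on an elliptic curve, for any number of marked points carrying minuscule representations of a simple Lie algebra. We prove that the solutions form a flat deformation of the space of conformal blocks, so their dimension is given by the Verlinde formula. For $sl_N$ they are preserved by the elliptic qKZB operators. For $sl_2$ and generic marked points, a solution is determined by its values on restricted paths, and these values are arbitrary. Thus the conformal blocks and the states of the Andrews--Baxter--Forrester model are two members of one family.
\end{abstract}

\maketitle

\section{Introduction}

We treat two problems. The first is to quantize the space of conformal blocks on a torus with marked points and to find the dimension of the quantized space. The second is to identify the place of the restricted interaction-round-a-face models in this quantization.

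Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$, coroot lattice $Q^\vee$ and dual Coxeter number $h^\vee$. We identify $\h$ with $\h^*$ by the invariant form for which long roots have square length $2$. Let $L=\Z+\tau\Z$ and $E=\C/L$. Fix a level $k\geq1$, put $\kappa=k+h^\vee$, and attach irreducible modules $V_1,\dots,V_n$ of level at most $k$ to points $z_1,\dots,z_n$, distinct modulo $L$. Let $V=V_1\otimes\dots\otimes V_n$. By \cite{FG1,FW,EFK,FG2}, the conformal blocks are the holomorphic functions $u:\h\to V[0]$ with the following properties.
\begin{enumerate}
\item[I.] For $q\in Q^\vee$ we have $u(\la+q)=u(\la)$ and
\[
u(\la+q\tau)=e^{-\pi ik(q,q)\tau-2\pi ik(q,\la)-2\pi i\sum_jz_jq^{(j)}}u(\la).
\]
\item[II.] The function $u$ is $W$-equivariant.
\item[III.] For every root $\al$ and all integers $r,s$ and $l\geq0$,
\[
\Bigl(\sum_je^{-2\pi isz_j}e_\al^{(j)}\Bigr)^lu(\la)=O\bigl((\al(\la)-r-s\tau)^l\bigr).
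\]
\end{enumerate}
Our signs are those of \cite{FG2}. Multiplication by the Weyl--Kac denominator turns $u$ into an anti-symmetric theta function of level $\kappa$.

The qKZB equations of \cite{F} depend on a Planck constant $\eta$ and a step $p$. For $p=-2\eta\kappa$ one expects them to preserve a deformation of this finite dimensional space. Felder and Varchenko \cite{FV1} asked for the difference version of I--III. For $sl_2$ they showed that the coordinates of anti-symmetric hypergeometric solutions have zeros prescribed by the fusion rules, and they checked the semiclassical limit for one marked point. One-point spaces were studied further in \cite{FV2,FV3}, and explicit theta function solutions of level one were found in \cite{FWZ}. There are related results for $R$-matrices without spectral parameter \cite{SV}, for formal traces of intertwiners \cite{ESV}, and for finite type quantum groups \cite{Bal}. To our knowledge, conditions giving a space of the right dimension were not known for several marked points. The zeros found in \cite{FV1} are not enough: for four points and $k=1$ they leave a space of dimension $10$ instead of $2$, see Section \ref{vanishing}.

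In Section \ref{def} we keep I and II and replace III by a system of {\it resonance relations} III$_\eta$. We call the solutions {\it quantum conformal blocks} and denote their space by $B(z,\tau,\eta)$. The modules $V_j$ are assumed to be minuscule. The Verlinde number $\cN$ is then the number of sequences $\nu_0,\dots,\nu_n=\nu_0$ of dominant integral weights of level at most $k$ such that $\nu_{j-1}-\nu_j$ is a weight of $V_j$.

\begin{thm}\label{thm1}
Let $V_1,\dots,V_n$ be minuscule modules over a simple Lie algebra. Fix $\tau$ and distinct points $z_j\in E$. For $\eta$ in a disc about $0$, the spaces $B(z,\tau,\eta)$ are the fibres of a holomorphic vector bundle, whose fibre at $\eta=0$ is the space of conformal blocks. Moreover, $\dim B(z,\tau,\eta)=\cN$ for all $\eta$ outside a countable set.
\end{thm}

Call $z$ {\it non-resonant} if $z_i-z_j\notin2\eta+L$ for all $i\neq j$. The points are now allowed to coincide. Let $\delta_1,\dots,\delta_n$ be the standard basis of $\C^n$.

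\begin{thm}\label{thm2}
Let $\g=sl_N$ and $V_j=\C^N$. Let $\eta$ have infinite order in $E$ and let $p=-2\eta\kappa$.
\begin{enumerate}
\item[I.] In the normalization \eqref{v}, the qKZB operator $K_j$ is an isomorphism from $B(z,\tau,\eta)$ to $B(z+p\delta_j,\tau,\eta)$ whenever both points are non-resonant.
\item[II.] For every $\tau$ and all $\eta$ outside a countable set, $\dim B(z,\tau,\eta)=\cN$ at every non-resonant $z$. For $N=2$ this holds for every $\eta$ of infinite order.
\end{enumerate}
\end{thm}

For $sl_N$ the definition of $B$ extends to all $\eta$, see Section \ref{form}. For $sl_2$ and $V_j=\C^2$, regard $\la$ as a complex number and label the coordinates by sequences $M=(m_1,\dots,m_n)$ of signs with sum zero. An {\it admissible path} is a pair $(h,M)$ such that the heights $h_j=h-m_1-\dots-m_j$, $0\leq j\leq n$, all belong to $\{1,\dots,\kappa-1\}$. There are $\cN$ admissible paths.

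\begin{thm}\label{thm3}
Let $\g=sl_2$ and $V_j=\C^2$. Let the order of $\eta$ in $E$ be at least $2\kappa$, possibly infinite, and let $z$ be generic. Write blocks in the normalization \eqref{v}.
\begin{enumerate}
\item[I.] The map $v\mapsto(v_M(2\eta h))$ is an isomorphism from $B(z,\tau,\eta)$ onto the space of functions on admissible paths.
\item[II.] For $\eta=1/2\kappa$ it takes the qKZB operators to the row-to-row transfer matrices of the restricted model of \cite{ABF}, with spectral parameters $z_1,\dots,z_n$.
\end{enumerate}
\end{thm}

Theorem \ref{thm1} covers the classical Lie algebras, $E_6$ and $E_7$. We do not treat non-minuscule modules or the qKZB heat equation.

Several tools are borrowed. The resonance relations say that a pairing with certain test functions is regular, in the spirit of \cite{GKV}. The test functions form a Bott--Samelson bimodule \cite{So}, and its comparison with the Kostant slice follows the idea of \cite{BF}. The $R$-matrix is used in the operator form of \cite{SU,FP}. The induction in Section \ref{interp} is a quantum counterpart of the factorization argument of \cite{FG1}.

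Section \ref{def} contains the definition and the analysis of a single root. In Section \ref{local} we show that the local solutions form a vector bundle near $\eta=0$. In Section \ref{rank2} we deduce Theorem \ref{thm1} in rank at least two from Teleman's vanishing theorem. Section \ref{qkzb} concerns the qKZB operators. The argument of Section \ref{rank2} fails for $sl_2$, and in Section \ref{exist} we obtain $sl_2$ blocks by restricting $sl_3$ blocks to lines. Theorem \ref{thm3} is proved in Section \ref{interp}.

\section{Resonance relations}\label{def}

\subsection{Quantum conformal blocks}
Put $\ga=2\eta$. The weights of $V_j$ form one $W$-orbit $\Omega_j$ and have multiplicity one. For such a weight $\mu$ and a root $\al$ we have $\langle\mu,\al^\vee\rangle\in\{0,\pm1\}$ and $(\al,\mu)=d_\al\langle\mu,\al^\vee\rangle$, with $d_\al\in\{1,\frac12\}$.

A {\it closed path} is a sequence $M=(\mu_1,\dots,\mu_n)$ with $\mu_j\in\Omega_j$ and $\sum\mu_j=0$. The vectors $e_M=e_{\mu_1}\otimes\dots\otimes e_{\mu_n}$ form a basis of $V[0]$, and we write $u=\sum u_Me_M$. The {\it vertices} and {\it midpoints} of $M$ are
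\[
\la_j=\la-\ga(\mu_1+\dots+\mu_j),\qquad \bar\la_j=\tfrac12(\la_{j-1}+\la_j).
\]
The {\it resonance hyperplanes} of a triple $(\al,r,s)$ are
\[
\al(\la)=r+s\tau+c\ga,\qquad c\in\tfrac14\Z,\quad|c|\leq n.
\]
Call $\ga$ {\it regular} if $\ga=0$, or if $c\ga\notin L$ for all nonzero $c\in\frac14\Z$ with $|c|\leq2n$. Small $\ga$ and $\ga$ of infinite order are regular.

Choose an $sl_2$-triple $e_\al,\al^\vee,f_\al$. Put $\zeta_j=e^{-2\pi isz_j}$ and $x_j=\al(\bar\la_j)-r-s\tau$. Define a meromorphic map $G_{\al,r,s}(\la):V[0]\to V$ by
\[
G_{\al,r,s}\,e_M=\bigotimes_{j=1}^n\bigl(1-x_j\zeta_je_\al+x_j^{-1}\zeta_j^{-1}f_\al\bigr)e_{\mu_j}.
\]
For regular $\ga$, let $B(z,\tau,\eta)$ be the space of meromorphic functions $u:\h\to V[0]$ obeying I, II and the following condition.
\begin{enumerate}
\item[III$_\eta$.] All poles of $u$ lie on resonance hyperplanes, and $G_{\al,r,s}u$ has no pole along the resonance hyperplanes of $(\al,r,s)$.
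\end{enumerate}
The conditions for the various triples are permuted by $W$ and by the transformations in I.

For $\eta=0$ all $x_j$ equal $x=\al(\la)-r-s\tau$. The $j$-th factor of $G_{\al,r,s}$ is then
\[
(1-x\zeta_je_\al+e_\al f_\al)\exp(x^{-1}\zeta_j^{-1}f_\al),
\]
and the first operator here is holomorphic and invertible. So the condition says that $\exp(x^{-1}\sum\zeta_j^{-1}f_\al^{(j)})u$ is regular. Separating weights, we get III for $(-\al,-r,-s)$. Hence $B(z,\tau,0)$ is the space of conformal blocks.

\subsection{The relations for one root}\label{oneroot}
Fix $(\al,r,s)$, and put
\[
m_j=\langle\mu_j,\al^\vee\rangle,\qquad \xi_j=m_jx_j,\qquad y_j=\al(\la_j)-r-s\tau .
\]
A closed path crosses each level as often upwards as downwards. Therefore
\begin{equation}\label{cross}
\{x_j:m_j=1\}=\{x_j:m_j=-1\}\quad\text{as multisets.}
\end{equation}
A {\it class} is the set $o$ of all closed paths with prescribed $s_\al$-orbits of $\mu_1,\dots,\mu_n$. Let $\cA_o$ be the $\C[x,\ga]$-module of functions on $o$ spanned by the square-free monomials in the $\xi_j$.

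Normalize the bases by $e_{\mu+\al}=\zeta_je_\al e_\mu$. On a two-element orbit with basis $e_-,e_+$, the $j$-th factor of $G_{\al,r,s}$ sends $e_-$ to $e_-+\xi_je_+$ and $e_+$ to $x_j^{-1}(e_-+\xi_je_+)$. So the condition for $(\al,r,s)$ is the regularity of the sums
\begin{equation}\label{rel}
\sum_{M\in o}\frac{u_M(\la)\,\phi(M)}{\prod_{m_j=1}x_j},\qquad\phi\in\cA_o,
\end{equation}
along its resonance hyperplanes. By \eqref{cross}, $(-\al,-r,-s)$ gives the same condition.

\begin{lemma}\label{rankone}
${}$
\begin{enumerate}
\item[I.] $\cA_o$ is an algebra. It is free of rank $|o|$, and a basis specializes to a basis for every fixed value of $\ga$.
\item[II.] Extend the scalars to holomorphic germs at a point $(\la,\ga)$. Then $\cA_o$ contains $M\mapsto\phi(\bar\la_j,\mu_j)$ for every holomorphic $\phi$ invariant under the simultaneous reflection of $\la$ in the hyperplane $x=0$ and of $\mu$ by $s_\al$. An element with nonzero values is invertible.
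\item[III.] For each $M\in o$, $\cA_o$ contains the function supported at $M$ with value $\prod_{m_j\neq0}y_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ga'=d_\al\ga$. If $m_j\neq0$, then $m_jy_{j-1}=\xi_j+\ga'/2$. For every $j$ we have $y_j^2=y_{j-1}^2-2\ga'\xi_j$. Since $y_0=y_n=x$, we get
\[
(\xi_j+\ga'/2)^2=x^2-2\ga'\sum_{l<j}\xi_l\quad(m_j\neq0),\qquad\sum_j\xi_j=0 .
\]
So $\cA_o$ is a graded algebra. Let $2m$ be the number of indices with $m_j\neq0$. Then $\cA_o/(x,\ga)$ is a quotient of $\C[\xi_1,\dots,\xi_{2m}]/(\xi_j^2,\sum\xi_j)$. This is the cokernel of the raising operator of $sl_2$ on $(\C^2)^{\otimes2m}$, and has dimension $\binom{2m}m=|o|$. Hence $\cA_o$ has $|o|$ generators. For fixed $\ga$ and large $x$ the $\xi_j$ separate the paths, so the generators are independent. This proves Part I.

An invariant $\phi(\bar\la_j,\mu_j)$ is a holomorphic function of $\xi_j$ if $m_j\neq0$, and of $y_{j-1}^2\in\cA_o$ if $m_j=0$. It also depends on the projection of $\bar\la_j$ to $\ker\al$, which is constant on $o$. By Weierstrass division, a holomorphic function of an element of a finite algebra belongs to that algebra. This proves Part II.

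For Part III take the function $M'\mapsto\prod_{m_j\neq0}(m'_jy'_{j-1}+m_jy_{j-1})$, where primes refer to $M'$. If $M'\neq M$, the factor at the first step where they differ is zero.
\end{proof}

\begin{corollary}\label{semi}
On the set of parameters with $\ga$ regular and nonzero, the conditions $\dim B\geq d$ define closed analytic subsets.
\end{corollary}

\begin{proof}
Let $\theta$ be the odd Jacobi theta function, with multipliers $-1$ and $-e^{-\pi i\tau-2\pi it}$. By Part III, the poles of $u$ have order at most $n$. So $u\prod_{\al>0}\prod_c\theta(\al(\la)-c\ga)^n$ lies in a finite dimensional space of theta functions depending holomorphically on the parameters. On this space II and III$_\eta$ are linear conditions with holomorphic coefficients.
\end{proof}

\section{The sheaf of solutions near $\eta=0$}\label{local}

\subsection{Statement of the result}
Let $A=\h/(Q^\vee+\tau Q^\vee)$.

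\begin{proposition}\label{flat}
There are a disc $\mathbb D$ about $0$ and a $W$-equivariant holomorphic vector bundle $\cB$ on $A\times\mathbb D$ with the following property. For every $\ga\in\mathbb D$, the restriction $\cB_\ga$ is the sheaf of local solutions of {\rm I} and {\rm III}$_\eta$. In particular, $B(z,\tau,\eta)=H^0(A,\cB_\ga)^W$.
\end{proposition}

As $A$ is compact, it suffices to work near a point $(\la^0,0)$. Write $\la^0=b'+\tau b$ with $b,b'$ real. The roots with $\al(\la^0)\in L$ are the roots of a reductive subalgebra $\mathfrak l\supset\h$, with Weyl group $W'$. Only their resonance hyperplanes come close to $(\la^0,0)$, and for them $s=\al(b)$. We move $\la^0$ to the origin and multiply $u$ by $\exp(2\pi i\sum z_jb^{(j)})$. After this, $r=s=0$ and $\zeta_j=1$. In the rest of this section all roots are roots of $\mathfrak l$.

\subsection{Test functions}
Each $V_j$ is a sum of minuscule $\mathfrak l$-modules. So we can choose weight bases in which the Chevalley generators $e_i,f_i$ of $\mathfrak l$ have matrix entries $0$ and $1$. Let $\pi_\mu(\la)$ be the product of the $\beta(\la)$ over positive roots with $\langle\mu,\beta^\vee\rangle=1$. For $W'$-invariant polynomials $\phi_j(\la,\mu)$ on $\h\times\Omega_j$, put
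\begin{equation}\label{pair}
\langle u,\phi\rangle=\sum_Mu_M\prod_j\frac{\phi_j(\bar\la_j,\mu_j)}{\pi_{\mu_j}(\bar\la_j)}.
\end{equation}
Let $\cI$ be the $\C[\la,\ga]$-module spanned by these linear forms on $V[0]$.

Let $Z\subset\h\times\C$ consist of the points of two kinds. The first are those on resonance hyperplanes of two non-proportional roots. The second are those at which an element of $W'$, other than $1$ or a reflection, takes a vertex of a closed path to a vertex of a closed path. The set $Z$ has codimension at least two in each fibre $\ga=\mathrm{const}$.

\begin{lemma}\label{codim1}
Consider a point outside $Z$. If it is on a resonance hyperplane of $\al$, then near it $\cI$ is spanned by the forms \eqref{rel}. If it is on no resonance hyperplane, then near it $\cI$ consists of all holomorphic forms on $V[0]$.
\end{lemma}

\begin{proof}
Let $\al_i$ be a simple root and let $m$ be the number of steps of $M$ with $\langle\mu_j,\al_i^\vee\rangle=1$. The reflection $s_i$ sends $e_M$ to $(-1)^me_{s_iM}$. By \eqref{cross}, it changes the denominator in \eqref{pair} by the same sign. So $\cI$ is $W'$-stable, and we may assume that $\al$ is simple.

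Then $\pi_{\mu_j}(\bar\la_j)$ is an $s_\al$-invariant unit, multiplied by $x_j$ if $m_j=1$. Fix $j$. Only $1$ and $s_\al$ can take one of the finitely many pairs $(\bar\la_j,\mu_j)$ to another. Hence $W'$-invariant polynomials approximate all $s_\al$-invariant germs at these pairs to any order. Submodules of a finite module over a local ring are closed, so we may use all $s_\al$-invariant germs in \eqref{pair}. They include the $\xi_j$ and the indicator functions of the $s_\al$-orbits in $\Omega_j$. The first statement now follows from Lemma \ref{rankone}. The second is proved in the same way, with the trivial group in place of $\{1,s_\al\}$.
\end{proof}

\subsection{The Kostant slice}
Let $\cI_0$ be the $\C[\la]$-module obtained by putting $\ga=0$ in the elements of $\cI$. Let $D=\dim V[0]$.

\begin{lemma}\label{kostant}
$\cI_0$ is free of rank $D$.
\end{lemma}

\begin{proof}
We use two theorems of Kostant \cite{K1,K2}. First, the equivariant polynomial maps $\mathfrak l\to V$ form a free module over the invariants, with a basis $F_1,\dots,F_D$ whose values at every regular element are linearly independent. Second, let $f=\sum f_i$. Every element $\la+f$ is regular and is conjugate to a point $\sigma(\la)$ of the Kostant slice by a unique element $n_+(\la)$ of the upper unipotent subgroup, and $n_+(\la)$ is polynomial in $\la$.

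The restrictions of the $F_a$ to $\h$ take values in $V[0]$. They satisfy III, because $\exp(f_\al/\al(\la))F_a(\la)=F_a(\la+f_\al)$. By Lemma \ref{codim1}, pairing with them is an injective map $\cI_0\to\C[\la]^D$. We show that it is onto.

For regular $\la$, let $n(\la)$ be the lower unipotent element that conjugates $\la$ to $\la+f$. Put
\[
\psi_j(\la,\mu)=\pi_\mu(\la)\,n_+(\la)\,n(\la)\,e_\mu\in V_j .
\]
Let $x=\al_i(\la)$. The element $\exp(-xe_i)$ conjugates $\la+f$ to $s_i\la+f$. Hence $n_+(s_i\la)\exp(-xe_i)=n_+(\la)$, and $n(s_i\la)^{-1}\exp(-xe_i)\,n(\la)$ normalizes $\h$. We compute the latter element by projecting to the subgroup $SL_2$ of $\al_i$, where $n(\la)$ becomes $\exp(f_i/x)$. It equals
\[
\begin{pmatrix}1&0\\1/x&1\end{pmatrix}
\begin{pmatrix}1&-x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1/x&1\end{pmatrix}
=\begin{pmatrix}0&-x\\1/x&0\end{pmatrix}.
\]
The ratio $\pi_{s_i\mu}(s_i\la)/\pi_\mu(\la)$ is $1/x$, $1$ or $-x$, according as $\langle\mu,\al_i^\vee\rangle$ is $1$, $0$ or $-1$. It follows that $\psi_j(s_i\la,s_i\mu)=\psi_j(\la,\mu)$.

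If $\mu$ is lowest in its $W'$-orbit, then $\psi_j=n_+(\la)e_\mu$ is polynomial. So all components of $\psi_j$ are $W'$-invariant polynomials. At $\ga=0$, the pairing of $F_a$ with $\psi_1\otimes\dots\otimes\psi_n$ equals $n_+(\la)n(\la)F_a(\la)=F_a(\sigma(\la))$. These $D$ vectors are independent for every $\la$, which gives surjectivity.
\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Lift a basis of $\cI_0$ to $\phi^1,\dots,\phi^D\in\cI$. Every element of $\cI$ has the form $\sum c_a\phi^a$ with rational functions $c_a$. Near a point $(\la,0)\notin Z$, Lemmas \ref{rankone} and \ref{codim1} show that $\cI$ is free and $\cI/\ga\cI=\cI_0$. So the $\phi^a$ form a basis there, and the $c_a$ are regular there.

Thus the polar divisor of $c_a$ meets the hyperplane $\ga=0$ only inside $Z$. But a hypersurface through the origin meets this hyperplane in codimension at most one. Hence the $c_a$ are regular at the origin, and $\cI$ is free near the origin.

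Define $\cB$ as the dual of $\cI$. By the same two lemmas, $\cB_\ga$ is the sheaf of solutions of III$_\eta$ outside $Z$. By the Hartogs theorem this holds everywhere. In particular, the local definitions agree on overlaps. \qed

\section{Proof of Theorem \ref{thm1} in rank at least two}\label{rank2}

Let $\cM$ be the stack of principal bundles on $E$ for the simply connected group with Lie algebra $\g$. Let $\mathcal L$ be its basic line bundle, and $\mathcal E$ the tensor product of the evaluation bundles of the $V_j$ at the $z_j$. We use the following results.
\begin{enumerate}
\item[(a)] For $k\geq1$, $H^i(\cM,\mathcal L^k\otimes\mathcal E)=0$ for $i>0$, and $H^0$ has the Verlinde dimension \cite{T}.
\item[(b)] Restriction to the torus bundles parametrized by $A$ identifies this $H^0$ with the space of functions obeying I--III \cite{FG1,EFK,FG2}.
\item[(c)] The semistable locus has a good quotient $\varpi:\cM^{ss}\to A/W$, and a power of $\mathcal L$ descends to an ample line bundle on $A/W$ \cite{La,FM}.
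\item[(d)] In genus one, the Harder--Narasimhan stratum of type $\nu$ has codimension $2\rho(\nu)$, where $2\rho$ is the sum of the positive roots \cite{AB}.
\end{enumerate}

\begin{lemma}\label{h1}
If the rank of $\g$ is at least two, then $H^1(A,\cB_0)^W=0$.
\end{lemma}

\begin{proof}
The type $\nu$ of an unstable bundle is a nonzero dominant rational coweight. It is congruent to an element of $Q^\vee$ modulo the span of the simple coroots of its centralizer. Let $\omega_i$ be the fundamental weights. All $\omega_i(\nu)$ are positive, and $\omega_i(\nu)$ is an integer whenever $\al_i(\nu)>0$. So $2\rho(\nu)=2\sum\omega_i(\nu)>2$.

Thus the unstable locus has codimension at least three in the smooth stack $\cM$. Restriction to $\cM^{ss}$ is therefore bijective on $H^0$ and $H^1$ of a vector bundle. The functor $\varpi_*$ is exact, so (a) gives $H^1(A/W,\varpi_*(\mathcal L^k\otimes\mathcal E))=0$.

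Restriction to $A$ maps $\varpi_*(\mathcal L^k\otimes\mathcal E)$ to the sheaf of meromorphic $W$-invariant sections of $\cB_0$. By (b) at all levels, it identifies the global sections of every positive twist of $\varpi_*(\mathcal L^k\otimes\mathcal E)$ with those of the same twist of the sheaf of holomorphic invariant sections. So these two coherent sheaves on $A/W$ are isomorphic.
\end{proof}

By Proposition \ref{flat}, Lemma \ref{h1} and the base change theorem, the spaces $H^0(A,\cB_\ga)^W$ form a vector bundle near $\ga=0$. Its rank is $\cN$, by (a) and (b). The last statement of Theorem \ref{thm1} follows from Corollary \ref{semi}, since the regular nonzero values of $\ga$ form a connected set with countable complement. \qed

\section{The qKZB operators}\label{qkzb}

\subsection{Another form of the resonance relations}\label{form}
Let $\g=sl_N$, $V_j=\C^N$ and $n=Nm$. Write $\la=(\la^1,\dots,\la^N)$ with $\sum\la^a=0$. A closed path is a word $M=(i_1,\dots,i_n)$ containing each letter $m$ times. Put
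\begin{gather*}
\Pi_M=\prod_j\prod_{b>i_j}\theta(\bar\la_j^{i_j}-\bar\la_j^b),\qquad w_M=u_M/\Pi_M,\\
t_j=\la^{i_j}-\ga\,\#\{l<j:i_l=i_j\},\qquad a_j=j\ga-z_j,\qquad\ell=k-n .
\end{gather*}
From now on a {\it test function} $\phi_j$ is a $1$-periodic meromorphic function on $\C$ with $\phi_j(t+\tau)=e^{-2\pi ia_j}\phi_j(t)$. Test functions have arbitrary jets at finitely many points distinct modulo $L$.

\begin{proposition}\label{typeA}
For regular $\ga\neq0$, a function $u$ is a quantum conformal block if and only if $w$ has the following properties.
\begin{enumerate}
\item[A1.] For $q\in Q^\vee$ we have $w_M(\la+q)=w_M(\la)$ and
\[
w_M(\la+q\tau)=e^{-\pi i\ell(q,q)\tau-2\pi i\ell(q,\la)+2\pi i\sum a_j(q,\mu_j)}w_M(\la).
\]
\item[A2.] $w_{\sigma M}(\sigma\la)=w_M(\la)$ for $\sigma\in S_N$.
\item[A3.] The sum $\sum_Mw_M(\la)\prod_j\phi_j(t_j)$ is holomorphic wherever all the $\phi_j(t_j)$ are.
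\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_{ab}$ be the number of pairs $l<j$ with $i_l=a$ and $i_j=b$. Then
\[
\sum_{j:\,i_j=a}(\bar\la_j^a-\bar\la_j^b)=m(\la^a-\la^b)+\tfrac\ga2(n_{ba}-n_{ab}).
\]
Hence under $\la\mapsto\la+q\tau$ the function $\Pi_M$ is multiplied by
\[
e^{-\pi in(q,q)\tau-2\pi in(q,\la)-2\pi i\ga\sum_jj(q,\mu_j)}.
\]
So I is equivalent to A1. The sign computation in Lemma \ref{codim1} shows that II is equivalent to A2.

Let $q$ be a coweight. The translation by $q$, and the translation by $q\tau$ divided by the multiplier in I or A1, preserve the first two conditions. They commute with the passage from $u$ to $w$ up to constants, and they take III$_\eta$ and A3 at a point to the same conditions at the translated point. Together with $W$, they reduce the comparison on resonance hyperplanes to the case $r=s=0$ with $\al$ simple. We call them {\it coweight translations}.

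Consider a generic point of such a hyperplane. The test functions separate the classes. Within a class, $t_j$ equals $\xi_j/2$ plus a quantity independent of $M$. So the test functions generate $\bigoplus_o\cA_o$.

The function $\theta(x)/x$ has an even square root near the values $x_j$. By \eqref{cross} and Part II of Lemma \ref{rankone}, $\Pi_M/\prod_{m_j=1}x_j$ is a unit of $\cA_o$. Hence A3 is equivalent to the regularity of \eqref{rel}. Away from the resonance hyperplanes the test functions separate the words, and both conditions say that $w$ is holomorphic.
\end{proof}

Conditions A1--A3 make sense for every $\ga$. We take them as the definition of $B(z,\tau,\eta)$ when $\ga$ is not regular.

\subsection{$R$-matrices and the cyclic shift}
Let $\delta(\la)=\prod_{a<b}\theta(\la^a-\la^b)$, and put
\begin{equation}\label{v}
v_M(\la)=\delta(\la)\,w_M(\la)\prod_j\prod_{b\neq i_j}\theta(\la_{j-1}^{i_j}-\la_{j-1}^b).
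\end{equation}
For $\zeta=z_j-z_{j+1}$, define
\[
\mathsf a(t)=\frac{\theta(t-\ga)\theta(\zeta)}{\theta(t)\theta(\zeta-\ga)},\qquad
\mathsf b(t)=\frac{\theta(\zeta-t)\theta(\ga)}{\theta(t)\theta(\zeta-\ga)}.
\]
Let $M'$ be $M$ with $i_j$ and $i_{j+1}$ exchanged, and let $t=t_j-t_{j+1}$. Felder's $R$-matrix, composed with the flip, acts by
\begin{equation}\label{R}
(\check R_jv)_M=\mathsf b(t)\,v_M+\mathsf a(t)\,v_{M'} .
\end{equation}
If $i_j=i_{j+1}$, then $t=\ga$, $\mathsf a(t)=0$ and $\mathsf b(t)=1$. The operator $\check R_j$ exchanges $z_j$ and $z_{j+1}$. It is defined and invertible for $\zeta\notin\pm\ga+L$, and its inverse is the same operator for $-\zeta$.

The cyclic shift is
\[
(\Delta v)_{i_n,i_1,\dots,i_{n-1}}(\la)=v_{i_1,\dots,i_n}(\la-\ga\mu_n).
\]
The qKZB operators are $K_j=\check R_{j-1}\cdots\check R_1\,\Delta\,\check R_{n-1}\cdots\check R_j$, each factor being taken at the current position of the points \cite[Section 7.2]{FV1}.

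\begin{proposition}\label{inv}
Let $\ga\neq0$ be regular. The operator $\check R_j$ maps blocks at $z$ to blocks at $(\dots,z_{j+1},z_j,\dots)$. The operator $\Delta$ maps blocks at $z$ isomorphically to blocks at $(z_n+p,z_1,\dots,z_{n-1})$, where $p=-\ga\kappa$.
\end{proposition}

\begin{proof}
For $M'\neq M$, the factors in \eqref{v} for $M$ and $M'$ have ratio $\theta(t-\ga)/\theta(t+\ga)$. So $\check R_j$ acts on $w$ by $w_M\mapsto\mathsf b(t)w_M+\mathsf a(-t)w_{M'}$. This preserves A2 and gives A1 at the new point.

Let $\Phi(t_1,\dots,t_n)$ be a product of test functions for the new point. The pairing of $\check R_jw$ with $\Phi$ equals the pairing of $w$ with
\[
\mathsf b(t_j-t_{j+1})\,\Phi+\mathsf a(t_j-t_{j+1})\,\Phi(\dots,t_{j+1},t_j,\dots).
\]
This function has the multipliers of the old point. It has no pole at $t_j\equiv t_{j+1}$, because the residues of $\mathsf a$ and $\mathsf b$ cancel. It can therefore be approximated to any order by sums of products of test functions. This proves A3 for $\check R_jw$.

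The double product in \eqref{v} is cyclically invariant, so $\Delta$ acts on $\delta w$ by the same formula as on $v$. The function $\delta w$ has level $\ell+N$. Hence $\Delta w$ obeys A1 with parameters $(a_n+(\ell+N)\ga,a_1,\dots,a_{n-1})$. Adding $\ga$ to all of them does not change A1 and gives the stated point. Condition A2 is clear. The same computation shows that $\Delta$ commutes with coweight translations up to constants. So it remains to check A3 for $r=s=0$.

Fix $\al$, a class $o$, and a generic line in the direction $\al^\vee$, with coordinate $x=\al(\la)$. We claim that, given A2, the regularity of the sums $\sum_{M\in o}w_M\phi(M)$ at the resonance points $x=c\ga$ is equivalent to
\begin{equation}\label{resid}
\sum_{M\in o}\sum_c\res_{x=c\ga}\,\delta(\la)\,w_M(\la)\,\phi(\xi_1,\dots,\xi_n)\,dx=0
\quad\text{for all polynomials }\phi .
\end{equation}
Regularity clearly implies \eqref{resid}. Conversely, the function $F=x^{-1}\delta\sum_Mw_M\phi$ is even by A2. Since $x^2$ is a polynomial in the $\xi_j$ and $\ga$, \eqref{resid} shows that the residues of $x^{2l+1}F\,dx$ add up to zero for all $l\geq0$. Those of $x^{2l}F\,dx$ add up to zero by parity. So $F$ has no poles at these points. As $\delta/x$ is a unit there, the claim follows.

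The operator $\Delta$ permutes the $\xi_j$ and translates the variable in each term of \eqref{resid}. The poles of $w_M$ occur only where a vertex lies on a wall, so all of them are counted before and after the translation. Hence $\Delta$ and $\Delta^{-1}$ preserve \eqref{resid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{proof2}
Part I follows from Proposition \ref{inv}.

For Part II, note that $\dim B$ depends only on the image of $z$ in $E^n$. Indeed, the shift $a_j\mapsto a_j+\tau$ is compensated by multiplying $w_M$ by $e^{2\pi it_j}$. By Corollary \ref{semi}, the dimension takes its generic value outside a proper subvariety $Y\subset E^n$. We show that $Y$ contains no non-resonant point $z$.

Choose a total order $\prec$ on the indices such that $i\prec j$ whenever $z_i-z_j\equiv c\ga$ with $c$ a negative integer. Consider the points $z+p(d_1,\dots,d_n)$, where the $d_j$ are non-negative integers and $d_i\geq d_j$ for $i\prec j$. If $i\prec j$ and $z_i-z_j\equiv c\ga$ with $c\in\Z$, then $c=0$ or $c\leq-2$. So $c-\kappa(d_i-d_j)\neq\pm1$, and all these points are non-resonant. They are joined to $z$ by single steps within the same set, so by Part I they all give the same dimension. They are Zariski dense, since $p$ has infinite order. Hence $z\notin Y$.

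Now fix one point $z$ with distinct coordinates. For all but countably many $\eta$ it is non-resonant and, by Theorem \ref{thm1}, gives dimension $\cN$. For $N=2$, the generic dimension is $\cN$ for every $\eta$ of infinite order, by Part I of Theorem \ref{thm3}. Theorem \ref{thm1} for $sl_2$ and Theorem \ref{thm3} are proved below without using Theorem \ref{thm2}. \qed

\subsection{Vanishing conditions for $sl_2$}\label{vanishing}
For $N=2$ we write $\la$ for $\la^1-\la^2$ and denote the letters by $m_j=\pm1$. Then $\la_j=\la-\ga(m_1+\dots+m_j)$ and $v_M=(-1)^{n/2}w_M\prod_{j=0}^n\theta(\la_j)$.

\begin{corollary}\label{zeros}
For regular $\ga\neq0$, the function $v$ is holomorphic, $v_{-M}(-\la)=-v_M(\la)$, and $v_M(\la)=0$ whenever some $\la_j$ belongs to $L$.
\end{corollary}

\begin{proof}
Anti-symmetry follows from A2. By Part III of Lemma \ref{rankone} and coweight translations, $w_M\prod_{j<n}\theta(\la_j)$ is holomorphic. So $v_M$ is holomorphic and vanishes for $\la_n\in L$. Now apply powers of $\Delta$.
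\end{proof}

These zeros include the vanishing conditions of \cite[Theorem 1]{FV1}.

\medskip\noindent{\bf Example.} Let $n=4$. Each $v_M$ is a theta function of order $2k+12$ on $\C/2L$. The three pairs $\pm M$ visit $2$, $3$ and $3$ heights, and each height gives four zeros. So the conditions of Corollary \ref{zeros} alone define a space of dimension $3(2k+12)-32=6k+4$, while $\cN=6k-4$.

\section{Existence of blocks for $sl_2$}\label{exist}

\subsection{Open paths}\label{open}
We have $t_j=m_j\la_{j-1}/2-(j-1)\ga/2$. So in A3 we may evaluate the test functions at $m_j\la_{j-1}/2$. In this form A1--A3 make sense for functions $w_M$ indexed by all $M\in\{\pm1\}^n$, for every $n\geq0$, $\ell\in\Z$ and $\ga$. Explicitly, A1 says that $w_M$ is $2$-periodic and
\[
w_M(\la+2\tau)=e^{-2\pi i\ell(\la+\tau)+2\pi i\sum a_jm_j}w_M(\la).
\]

Let $P=E/\pm1\simeq\mathbb P^1$, and send $\la$ to the point $\pm\la/2$. Even theta functions of level $\ell$ are the sections of $\cO(\ell)$. Define $\varpi,\varpi':E\to P$ by $\varpi(y)=\pm y$ and $\varpi'(y)=\pm(y-\ga/2)$. They send $m_j\la_{j-1}/2$ to the points $\la_{j-1}$ and $\la_j$ of $P$. Let $N_j$ be the line bundle of degree zero on $E$ whose meromorphic sections are the test functions $\phi_j$. For a vector bundle $\mathcal G$ on $P$, put
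\[
F_j\mathcal G=\varpi_*(N_j\otimes\varpi'^*\mathcal G),\qquad\cV=F_1\cdots F_n\cO .
\]
Then $\cV$ is a vector bundle of rank $2^n$. Its generic fibre is the space of functions of $M$, and it is locally generated by the products of test functions. So the solutions of A1--A3 are the elements of $\Hom(\cV,\cO(\ell))$. The blocks are the solutions with $\ell=k-n$ that are supported on closed paths.

The bundle $\cV$ depends holomorphically on $(\tau,\ga,a)$. Hence the dimension of a subspace of $\Hom(\cV,\cO(\ell))$ defined by holomorphic linear conditions is upper semicontinuous, with analytic jump loci. To see this, embed the space in $\Hom(\cV,\cO(\ell'))$ with $\ell'$ large, where the dimension is locally constant.

\begin{proposition}\label{lower}
For $sl_2$ we have $\dim B(z,\tau,\eta)\geq\cN$ for all $z,\tau$ and $\eta$.
\end{proposition}

This gives Theorem \ref{thm1} for $sl_2$. Indeed, $\dim H^0(A,\cB_\ga)^W$ is at least $\cN$, equals $\cN$ at $\ga=0$, and is upper semicontinuous. So it is constant near $0$, and Grauert's theorem applies. The last statement follows from Corollary \ref{semi} as before.

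\subsection{Restriction from $sl_3$}
Let $n=2m$. Add points $z_{2m+1},\dots,z_{3m}$, and let $w$ be an $sl_3$ block of level $k$ for these $3m$ points. Fix $c$ with $3c\notin L$, and consider the line
\[
\la^1=(\la-c)/2,\qquad\la^2=(-\la-c)/2,\qquad\la^3=c .
\]
For a closed word $M$ in the letters $1,2$, define on this line
\[
\tilde w_M(\la)=w_{M3\dots3}\prod_{i=0}^{m-1}\theta(\la^1-c-i\ga)\,\theta(\la^2-c-i\ga).
\]

\begin{lemma}\label{restr}
For small $\ga\neq0$, $\tilde w$ is an $sl_2$ block of level $k$. If $u$ is a holomorphic section of $\cB$, then $\tilde u_M$ tends to the restriction of $u_{M3\dots3}|_{\ga=0}$ to the line as $\ga\to0$.
\end{lemma}

\begin{proof}
The product is an even theta function of level $m$, independent of $M$. This gives A1 and A2.

Apply A3 for $w$ with test functions such that $\phi_j(c)=0$ for $j\leq2m$. At the first occurrence of the letter $3$ we have $t_j=c$. So on the line only the words $M3\dots3$ contribute, and their last $m$ factors are constants. At a point where no $t_j$ with $j\leq2m$ is congruent to $c$, the jets of the $\phi_j$ are not constrained, and we get A3 for $\tilde w$.

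At the remaining points, one factor of the product in $\tilde w$ vanishes. As $3c\notin L$ and $\ga$ is small, such a point is not a resonance point for $sl_2$, and the test functions separate the words $M$. Each word has exactly one index $j\leq 2m$ with $t_j\equiv c$. So $w_{M3\dots3}$ has at most a simple pole, and $\tilde w_M$ is regular.

Finally, the ratio $\tilde u_M/u_{M3\dots3}$ is
\[
\prod_{i=0}^{m-1}\prod_{a=1,2}\frac{\theta(\la^a-c-i\ga)}{\theta(\la^a-c-(i+\frac12)\ga)},
\]
which tends to $1$.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
We show that for $\ga=0$ and $(\tau,z)$ in a nonempty open set, the restrictions of $sl_3$ conformal blocks span a space of dimension at least $\cN$. By Theorem \ref{thm1} for $sl_3$ and Lemma \ref{restr}, the inequality then holds for these $(\tau,z)$ and all small $\ga$. The set where it holds is analytic and has positive measure, so it is the whole parameter space.

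For a set $T$ of $3l$ indices and $b\in\C$, consider the free fermion block
\[
U_{T,b}=\sum_M\sgn(M)\prod_{a=1}^3\Bigl[\theta\Bigl(\la^a+b+\sum_{j\in T_a}z_j\Bigr)
\prod_{i<j,\ i,j\in T_a}\theta(z_i-z_j)\Bigr]e_M .
\]
Here $M$ runs over closed words on $T$, $T_a$ is the set of positions of the letter $a$, and $\sgn(M)$ is the sign of the shuffle. It obeys I and II at level one.

If $l>0$, each bracket is a constant times a determinant $\det(g_i(z_j+(\la^a+b)/l))$, where $g_1,\dots,g_l$ is a basis of theta functions of order $l$. So $U_{T,b}$ is proportional to one determinant with rows $j\in T$ and columns $e_a^{(j)}g_i(z_j+(\la^a+b)/l)$. The raising operator for the root $\la^1-\la^2$ acts as a derivation. It turns a column with $a=2$ into a column with $a=1$ plus $O(\la^1-\la^2)$. This gives III for $r=s=0$, and the other cases follow from I and II. By the Leibniz rule, a product of $k$ such blocks on disjoint sets is a block of level $k$.

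Take $T=S\cup S'$, with $S\subset\{1,\dots,2m\}$ of size $2l$ and $S'\subset\{2m+1,\dots,3m\}$ of size $l$. Restrict $U_{T,b}$ to the line and to words with $T_3=S'$. The first two theta functions become $\theta(b'+Y/2)\theta(b'-Y/2)$, where $Y=\la+\sum_{j\in S}m_jz_j$ and $b'-b$ is constant. As $b$ varies, these products span the theta functions of level one,
\[
\Theta_\eps(Y)=\sum_{i'\equiv\eps\ (2)}e^{\pi i\tau i'^2/2+\pi ii'Y},\qquad\eps=0,1 .
\]
So the span of the restrictions contains all products $\psi_{S_1,\eps_1}\cdots\psi_{S_k,\eps_k}$, where the $S_i$ are even sets forming a partition of $\{1,\dots,2m\}$ and
\[
\psi_{S,\eps}=\sum_M\sgn(M)\,\Theta_\eps(Y)\prod_{i<j,\ m_i=m_j}\theta(z_i-z_j)\,e_M .
\]

We select $\cN$ independent products by their leading monomials, as in the toric degenerations of \cite{Ma}. Let $\tau\to i\infty$. After rescaling, $\psi_{S,\eps}$ tends to a Laurent polynomial in $X=e^{\pi i\la}$, in the square roots of $Z_j=e^{2\pi iz_j}$, and in commuting variables $e_j^\pm$. Its top power of $X$ is $X^\eps$. The coefficient is a constant times a monomial in the $Z_j^{\pm1/2}$ times
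\[
\det\bigl(e_j^+Z_j^{\eps},\dots,e_j^+Z_j^{\eps+l-1},\,e_j^-,\dots,e_j^-Z_j^{l-1}\bigr)_{j\in S}.
\]
Order the monomials lexicographically in $X,Z_1,\dots,Z_n,e_1^-,\dots,e_n^-$. In the leading term the exponents of the $Z_j$ do not increase with $j$, and $-$ precedes $+$ among equal exponents. So its signs alternate along $S$, starting with $+$ if $\eps=1$ and with $-$ if $\eps=0$.

Given an admissible path $(h,M)$ and $1\leq i\leq k$, let $S_i$ be the set of its steps between the heights $i$ and $i+1$. Let $\eps_i=1$ if $h>i$ and $\eps_i=0$ otherwise. The leading monomial of $\prod_i\psi_{S_i,\eps_i}$ is $X^{h-1}\prod_je_j^{m_j}$ times a monomial in the $Z_j^{\pm1/2}$. It determines the path. Hence these $\cN$ products are linearly independent for generic $z$ and large $\operatorname{Im}\tau$. \qed

\section{Restricted interaction-round-a-face models}\label{interp}

\subsection{Interpolation on admissible paths}
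Fix $\tau$ and $\eta$ as in Theorem \ref{thm3}. Then the points $h\ga$, $0<h<\kappa$, have distinct images in $P$, and none of these is a branch point of $\varpi$. So each $w_M$ is regular at $\la=h\ga$ when all heights of $(h,M)$ lie in $\{1,\dots,\kappa-1\}$.

Let $\La\equiv n\pmod2$ and $-1\leq\La\leq k+1$. Call an open path $(h,M)$ {\it $\La$-admissible} if all its heights lie in $\{1,\dots,\kappa-1\}$ and
\begin{equation}\label{fusion}
|h_0-h_n|\leq\La,\qquad\La+2\leq h_0+h_n\leq2\kappa-\La-2 .
\end{equation}
This is the fusion rule for $h_0-1$, $h_n-1$ and $\La$ at level $k$. Note that \eqref{fusion} implies $1\leq h_n\leq\kappa-1$.

Let $J_n(\La)$ be the space of $w\in\Hom(\cV,\cO(k-n-\La))$ such that $w_M=0$ whenever $|\sum m_j|>\La$, and $w_M(h\ga)=0$ for all $\La$-admissible $(h,M)$. For even $n$, $J_n(0)$ is the kernel of the evaluation map of Theorem \ref{thm3}. So Part I of that theorem follows from Proposition \ref{lower} and the next statement.

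\begin{proposition}\label{upper}
For generic $a_1,\dots,a_n$ we have $J_n(\La)=0$.
\end{proposition}

\subsection{Proof of Proposition \ref{upper}}
For $\La=-1$ there is nothing to prove.

Let $\La=k+1$. We have $F_j\cO(d)=\cO(d)\otimes\varpi_*N$, where $N$ has degree zero and is nontrivial for generic $a_j$. The rank two bundle $\varpi_*N$ has no cohomology, so it is $\cO(-1)^{\oplus2}$. (This is a form of Baxter's vertex--face correspondence \cite{Bax}.) Hence $\cV=\cO(-n)^{\oplus2^n}$ for generic $a$, and $\Hom(\cV,\cO(-n-1))=0$.

For $0\leq\La\leq k$ we use induction on $n$. If $n=0$, then $w$ is a section of $\cO(k-\La)$. It vanishes at the $k-\La+1$ points $h\ga$ with $\La+2\leq2h\leq2\kappa-\La-2$, so it is zero.

Let $n>0$. By semicontinuity it is enough to treat $a_n=0$, with $a_1,\dots,a_{n-1}$ generic. Then $F_n\cO=\cO\oplus\cO(-2)$. The summands are the even and the odd functions on $E$, and an odd function is $\theta(2y)$ times a section of $\cO(-2)$. Accordingly, $w\in J_n(\La)$ is determined by its two components
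\[
w'_M=w_{M+}+w_{M-},\qquad w''_M=(w_{M+}-w_{M-})\,\theta(\la_{n-1}),
\qquad M\in\{\pm1\}^{n-1}.
\]
The first obeys A1--A3 with parameters $a_j$ and level $k-(n-1)-(\La+1)$. The second obeys them with parameters $a_j+2\ga$ and level $k-(n-1)-(\La-1)$.

Clearly $w'_M=0$ if $|\sum m_j|>\La+1$. Let $(h,M)$ be $(\La+1)$-admissible. Both of its extensions satisfy the second condition in \eqref{fusion}. Each of them is either $\La$-admissible or violates the first condition, and in the latter case its component of $w$ is identically zero. So $w'_M(h\ga)=0$. Thus $w'\in J_{n-1}(\La+1)$, and $w'=0$.

It follows that $w''_M=2\theta(\la_{n-1})w_{M+}=-2\theta(\la_{n-1})w_{M-}$. If $|\sum m_j|>\La-1$, then one of $w_{M\pm}$ is zero, and so is $w''_M$. Let $(h,M)$ be $(\La-1)$-admissible. Both extensions satisfy the first condition in \eqref{fusion}. At least one satisfies the second, because $\La\leq\kappa-2$. So $w''_M(h\ga)=0$. Thus $w''\in J_{n-1}(\La-1)$, and $w''=0$. Hence $w=0$. \qed

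\subsection{Proof of Part II of Theorem \ref{thm3}}
Let $\ga=1/\kappa$. Then $p=-1$, so the spaces of blocks at $z$ and $z+p\delta_j$ coincide.

For generic $z$, the dimension takes its minimal value $\cN$ at $z$ and at all permutations of $z$. So near these parameters the spaces of blocks form a holomorphic vector bundle, and every block is a limit of blocks with regular $\ga$. Therefore Proposition \ref{inv} and Corollary \ref{zeros} remain true.

Evaluate \eqref{R} on an admissible path $(h,M)$ with $m_j\neq m_{j+1}$. The coefficients are regular, since $t=\pm h_{j-1}\ga\notin L$. The path $(h,M')$ differs from $(h,M)$ only in the height $h_j$. It is either admissible or has this height equal to $0$ or $\kappa$. In the second case $v_{M'}(h\ga)=0$, by Corollary \ref{zeros}.

So $\check R_j$ acts on functions of admissible paths by formula \eqref{R} with the forbidden heights omitted. This is the face operator of the restricted model \cite{ABF}, with the Boltzmann weights of \cite[Section 12]{FV1}. The operator $\Delta$ acts by translating the path. A face operator is the identity at spectral parameter zero, so the product $\check R_{j-1}\cdots\check R_1\Delta\check R_{n-1}\cdots\check R_j$ is the row-to-row transfer matrix with spectral parameter $z_j$. \qed

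\end{document}
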